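\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Cl}{\mathcal S}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Gl}{\mathbf{Gl}}
\newcommand{\den}[1]{[\![#1]\!]}

\title{Characterizing geometric logic\\ by closed covers and gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

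\begin{document}
\maketitle

\begin{abstract}
We show that Caramello's characterization of the classes of models of geometric theories needs descent only along covers by pairwise disjoint closed subtoposes, and we find the optimal bound on the size of these covers. For classes generated by one structure, descent from an open subtopos and its closed complement suffices. It follows that an infinitary first-order theory is geometric if and only if being a model of it is equivalent to being a model on both parts of any such decomposition. We also describe syntactically the theories whose models are preserved by inverse images, with no descent hypothesis at all.
\end{abstract}

\section{Introduction}

In 2009, Caramello \cite[Theorem 3.1]{C} obtained the following criterion. An isomorphism-closed class $\Cl$ of $\Sigma$-structures in Grothendieck toposes consists of the models of a geometric theory over $\Sigma$ exactly when

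\smallskip
(i) $\Cl$ is closed under the inverse image functors of geometric morphisms;

(ii) a structure $M$ in $\E$ belongs to $\Cl$ as soon as all the $f_i^*M$ do, for some set-indexed jointly surjective family $(f_i:\E_i\to\E)_{i\in I}$.
\smallskip

She deduced a conjecture made by Moerdijk in 1989: an infinitary first-order theory is geometric if its models are preserved by all inverse images and reflected by all surjections. She also showed that (ii) cannot be restricted to one-element families. We know of no later strengthening of either the criterion or the conjecture.

Condition (ii) involves all surjections, and the proof applies it to a family over which one has no control. Since surjections are not stable under pullback, there is no evident way to refine that family to a simpler one.

In this paper we show that very special families of \emph{inclusions} are enough. For an arbitrary class, (ii) may be restricted to families of at most $2^{|\Sigma|+\aleph_0}$ pairwise disjoint closed subtoposes, and no smaller bound works. If $\Cl$ consists of the inverse images of a single structure, (ii) may be restricted to pairs formed by an open subtopos and its closed complement. This gives the following form of Moerdijk's conjecture, in which both of his hypotheses are weakened:

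\begin{quote}
\emph{An infinitary first-order theory is geometric if and only if, for every open subtopos of every topos, a structure is a model precisely when its restrictions to that subtopos and to its closed complement are models.}
\end{quote}

This condition amounts to the provability of one explicit sentence, built with Friedman's translation \cite{F}. Finally, we drop the descent hypothesis altogether, and prove that (i) alone characterizes the \emph{semipositive} theories, in which only atomic formulas occur as antecedents of implications. For finitary logic and submodels of Kripke models the corresponding theorem is due to Visser \cite{V}; see \cite{Fl} for related finitary results.

Section 2 contains the constructions on toposes that we need. Section 3 proves the main theorem and shows that it is sharp, and Section 4 treats first-order theories. The reduction to a universal model (Lemma \ref{universal}) is Caramello's argument, and Lemma \ref{morley} is a variant of the generic models of Butz and Johnstone \cite{BJ}. The rank argument in Proposition \ref{descent} is modelled on the undefinability of well-order in infinitary logic \cite{LE}. The proof of Theorem \ref{semipositive} is a sheaf-theoretic version of Maehara's interpolation method (see \cite{T}).

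\section{Closed covers and gluings of toposes}

Throughout, `topos' means Grothendieck topos, and we use the axiom of choice. Our general reference is \cite{El}.

A family of geometric morphisms into $\E$ is \emph{jointly surjective} if its inverse image functors are jointly conservative; they then jointly reflect inclusions of subobjects and epimorphic families. By \cite[Lemma 2.1 and Remark 2.2]{C}, this holds if and only if no proper subtopos of $\E$ contains all the images, and if and only if the induced morphism from the coproduct topos is a surjection. A family of subtoposes \emph{covers} $\E$ if its inclusions are jointly surjective.

A subterminal object $U$ of $\E$ determines an open subtopos $\E/U$ and its closed complement $\E\setminus U$, which together cover $\E$. A morphism $g$ factors through $\E\setminus U$ if and only if $g^*U\cong 0$. The closed subtoposes $\E\setminus U$ and $\E\setminus U'$ are disjoint if and only if $U\vee U'=1$.

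The \emph{restriction} of a structure $M$ to a subtopos $\iota:\K\to\E$ is $\iota^*M$. The functor $\iota^*$ identifies the closed subobjects of an object $X$, for the closure operator of $\K$, with the subobjects of $\iota^*X$. Under this identification:
\begin{itemize}
\item[$(*)$] formulas are interpreted in $\iota^*M$ by the same clauses as in $M$, except that closures are taken in the clauses for atomic formulas, disjunctions and existential quantifiers.
\end{itemize}
For $\K=\E\setminus U$, the closure of $P\le X$ is $P\vee(X\times U)$.

By a \emph{site} for $\E$ we mean in this section a small full generating subcategory $\C$ closed under finite limits, with the topology of epimorphic families. Geometric morphisms $\Y\to\E$ then correspond to functors $\C\to\Y$ preserving finite limits and epimorphic families.

The next lemma says that, up to a retraction, every jointly surjective family can be replaced by a disjoint closed cover.

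\begin{lemma}\label{closed}
Let $(f_i:\E_i\to\E)_{i\in I}$ be a set-indexed jointly surjective family. There are a topos $\Y$, morphisms $h:\Y\to\E$ and $j:\E\to\Y$ with $hj\cong\mathrm{id}$, and a cover of $\Y$ by pairwise disjoint closed subtoposes $\K_{i,n}$ $(i\in I,\ n\in\N)$ such that the restriction of $h$ to $\K_{i,n}$ factors through $f_i$.
\end{lemma}

\begin{proof}
We first treat a single surjection $f:\F\to\E$. Choose sites $\C$ for $\E$ and $\B$ for $\F$ such that $\B$ contains $0$ and $f^*\C$. Let $\D$ be the category whose objects $d$ consist of an object $d_\infty$ of $\C$, objects $d_n$ of $\B$ for $n\in\N$, and arrows
\[
d_n\longrightarrow f^*d_\infty\qquad\text{which are invertible for all but finitely many }n.
\]
Its arrows are the families $(v_\infty,v_0,v_1,\dots)$ commuting with these arrows. The category $\D$ is small and has finite limits, computed componentwise. Say that a family of arrows with codomain $d$ covers if, for each $n\in\N$, its $n$-th components form an epimorphic family in $\F$. This defines a Grothendieck topology $J$. Put $\Y=\Sh(\D,J)$, and let $\ell:\D\to\Y$ be the canonical functor.

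The functors $d\mapsto d_n$ define morphisms $c_n:\F\to\Y$. These are jointly surjective. Indeed, a subtopos containing their images is given by a topology $J'\supseteq J$ whose covers are sent to epimorphic families by all these functors, so $J'=J$.

The functor $d\mapsto d_\infty$ preserves finite limits, and it also preserves covers. For let $(d^k\to d)_k$ be a cover, and choose $n$ such that $d_n\to f^*d_\infty$ is invertible. The epimorphic family $(d^k_n\to d_n\cong f^*d_\infty)_k$ factors through $(f^*d^k_\infty\to f^*d_\infty)_k$, which is therefore epimorphic. As $f$ is surjective, $(d^k_\infty\to d_\infty)_k$ is epimorphic. We thus obtain $j:\E\to\Y$. The functor $\delta:\C\to\D$ given by $(\delta X)_\infty=X$ and $(\delta X)_n=f^*X$ preserves finite limits and covers. Hence $\ell\delta$ defines a morphism $h:\Y\to\E$, and $hj\cong\mathrm{id}$.

For $A$ in $\B$, let $\rho_nA$ be the object of $\D$ with $n$-th component $A$ and all other components (including that at $\infty$) equal to $1$. The object $u_n=\rho_n0$ is subterminal. Let $\iota_n:\K_n\to\Y$ be the closed subtopos $\Y\setminus\ell u_n$. If $m\ne n$, then $u_m$ and $u_n$ cover $1$, so $\K_m$ and $\K_n$ are disjoint. Since $c_n^*\ell u_n\cong0$, the morphism $c_n$ factors through $\K_n$. So the $\K_n$ cover $\Y$.

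Suppose that a family of arrows with codomain $d$ has epimorphic $n$-th components, for a fixed $n$. Adding the projection $d\times u_n\to d$ turns it into a $J$-cover, and $\iota_n^*\ell(d\times u_n)\cong0$. So $\iota_n^*\ell$ sends the family to an epimorphic family. This has two consequences. First, the finite-limit-preserving functor $\iota_n^*\ell\rho_n$ defines a morphism $r_n:\K_n\to\F$. Second, $\iota_n^*\ell$ inverts every arrow $v:d\to d'$ with $v_n$ invertible, because it sends both $v$ and the diagonal $d\to d\times_{d'}d$ to epimorphisms. In particular it inverts the natural arrow $\delta X\to\rho_nf^*X$ whose $n$-th component is the identity. Therefore $h\iota_n\cong fr_n$, as required.

For a general family, apply this to the induced surjection from $\F=\coprod_i\E_i$, and let $\K_{i,n}$ be the inverse image under $r_n$ of the summand $\E_i$. For fixed $n$, these are pairwise disjoint clopen subtoposes covering $\K_n$.
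\end{proof}

Our second tool is Artin gluing \cite[Expos\'e IV, \S9.5]{SGA}. Given morphisms $k:\Z\to\E$ and $f:\F\to\E$, let $\Gl(k,f)$ be the category of triples
\[
X=(X^o\in\Z,\quad X^c\in\F,\quad X^c\to f^*k_*X^o).
\]
Since $f^*k_*$ is accessible and preserves finite limits, this is a topos, with finite limits and colimits computed componentwise. The functors $X\mapsto X^o$ and $X\mapsto X^c$ are the restrictions to an open subtopos $\Z$ and to its closed complement $\F$. If $\eta$ is the unit of $k^*\dashv k_*$, the formula
\[
h^*X=(k^*X,\ f^*X,\ f^*\eta_X)
\]
defines a morphism $h:\Gl(k,f)\to\E$ which restricts to $k$ and to $f$. We record a standard special case.

\begin{lemma}\label{factor}
Every morphism $f:\F\to\E$ is a closed inclusion followed by a morphism $h$ whose inverse image functor preserves the interpretation of all infinitary first-order formulas.
\end{lemma}

\begin{proof}
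Take $h:\Gl(\mathrm{id},f)\to\E$. For subobjects $P\le h^*X$ and $V\le X$, we have $P\le h^*V$ if and only if $P^o\le V$. So $h^*$ preserves arbitrary intersections. Since $P\mapsto P^o$ commutes with pullback, $h^*$ also preserves universal quantification along any arrow, and hence implication. The other operations are preserved by every inverse image functor.
\end{proof}

\section{The characterization theorem}

Let $\Sigma$ be a signature, and write $|\Sigma|$ for the number of its sorts and symbols. Let $\Cl$ be a class of $\Sigma$-structures in toposes. We say that $\Cl$ is \emph{closed under coproducts} if, given a set of members $M_i$ in toposes $\E_i$, the structure $(M_i)_i$ in $\coprod_i\E_i$ is a member. We say that $\Cl$ \emph{descends along} a cover by subtoposes if a structure is in $\Cl$ whenever all its restrictions to these subtoposes are. We say that $\Cl$ is \emph{closed under gluing} if it descends along all covers of the form $\{\E/U,\ \E\setminus U\}$.

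\begin{theorem}\label{main}
Let $\Cl$ be an isomorphism-closed class of $\Sigma$-structures in toposes, and let $\kappa=|\Sigma|+\aleph_0$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $\Cl$ is the class of models of a geometric theory over $\Sigma$.
\item[\rm(b)] $\Cl$ is closed under inverse images, and descends along covers by at most $2^\kappa$ pairwise disjoint closed subtoposes.
\item[\rm(c)] $\Cl$ is closed under inverse images and coproducts, and descends along countable covers by pairwise disjoint closed subtoposes.
\item[\rm(d)] $\Cl$ is the class of inverse images of a single structure, and is closed under gluing.
\end{itemize}
\end{theorem}

We need three auxiliary results. A \emph{Horn formula} is a finite conjunction of atomic formulas. Every geometric formula is logically equivalent to one of the form $\bigvee_k\exists\vec y_k\,\psi_k$ with the $\psi_k$ Horn \cite[\S D1.3]{El}. Hence there are at most $2^\kappa$ geometric sequents over $\Sigma$, up to logical equivalence and renaming of variables. Moreover, any geometric theory can be axiomatized by sequents
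\begin{equation}\label{normal}
\phi\ \vdash_{\vec x}\ \textstyle\bigvee_k\exists\vec y_k\,\psi_k\qquad(\phi,\psi_k\text{ Horn}).
\end{equation}
The \emph{geometric theory of} $\Cl$ consists of the geometric sequents valid in all members of $\Cl$.

\begin{lemma}\label{universal}
Let $V$ be the universal model of the geometric theory of $\Cl$, in its classifying topos $\E$. There is a jointly surjective family of at most $2^\kappa$ morphisms $f_i:\E_i\to\E$ such that each $f_i^*V$ is isomorphic to a member of $\Cl$.
\end{lemma}

\begin{proof}
For each geometric sequent not in the theory, taken up to equivalence, choose a member of $\Cl$ in which it fails. Let the $f_i$ classify the chosen structures. By the duality between subtoposes of a classifying topos and quotients of the theory \cite[Theorem 3.6]{CL}, a subtopos containing all the images of the $f_i$ classifies a quotient whose axioms hold in all the chosen structures. These axioms already belong to the theory, so the subtopos is $\E$.
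\end{proof}

\begin{lemma}\label{reducts}
A class consists of the inverse images of a single $\Sigma$-structure, up to isomorphism, if and only if it consists of the $\Sigma$-reducts of the models of a geometric theory over some signature $\Sigma'\supseteq\Sigma$. Such a class is closed under inverse images and coproducts.
\end{lemma}

\begin{proof}
The reducts of the models of a geometric theory are the inverse images of the reduct of its universal model. Conversely, let $G$ be a $\Sigma$-structure in $\G$. Choose a site $\B$ for $\G$ containing the interpretations of the sorts and relation symbols. Consider the theory of triples consisting of a $\Sigma$-structure $M$, a functor $H$ on $\B$ preserving finite limits and epimorphic families, and an isomorphism $M\cong H(G)$. This theory is geometric, and the $\Sigma$-reducts of its models are the inverse images of $G$. The last assertion is clear, since morphisms $\E_i\to\G$ induce a morphism $\coprod_i\E_i\to\G$.
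\end{proof}

The main step is to recover descent along an arbitrary surjection from gluing.

\begin{proposition}\label{descent}
Let $\Cl$ be the class of $\Sigma$-reducts of the models of a geometric theory $\T'$ over $\Sigma'\supseteq\Sigma$, and suppose that $\Cl$ is closed under gluing. If $f:\F\to\E$ is a surjection and $M$ is a structure in $\E$ with $f^*M\in\Cl$, then $M\in\Cl$.
\end{proposition}

\begin{proof}
Call the sorts and symbols of $\Sigma$ \emph{old}, and the others \emph{new}. Replacing functions by their graphs, we may assume that there are no new function symbols. We also assume that the axioms of $\T'$ have the form \eqref{normal}. An \emph{expansion} of a $\Sigma$-structure is a $\Sigma'$-structure with that reduct. A \emph{morphism} of expansions is a homomorphism which is the identity on the old sorts.

Call a morphism $u:N\to N'$ of expansions of $M$ \emph{good} if, for each axiom $\phi\vdash_{\vec x}\psi$ of $\T'$, it maps $\den\phi_N$ into $\den\psi_{N'}$. It suffices to construct an infinite sequence of good morphisms
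\[
N_0\to N_1\to N_2\to\cdots.
\]
Indeed, its colimit $N$ is an expansion of $M$. Filtered colimits commute with finite limits, so for Horn $\phi$ the subobject $\den\phi_N$ is the union of the images of the $\den\phi_{N_n}$. These images lie in $\den\psi_N$, and therefore $N$ is a model of $\T'$.

\smallskip
\emph{Step 1: iterated gluing.} Define $h_\alpha:\Y_\alpha\to\E$ by recursion on the ordinal $\alpha$. Let $k_\alpha:\coprod_{\beta<\alpha}\Y_\beta\to\E$ be induced by the $h_\beta$, and let $\Y_\alpha=\Gl(k_\alpha,f)$, with its canonical morphism $h_\alpha$ to $\E$. Since $\Cl$ is closed under coproducts and gluing and contains $f^*M$, induction gives $h_\alpha^*M\in\Cl$ for all $\alpha$.

Say that an expansion $N$ of $M$ \emph{reaches} $\alpha$ if there is a morphism of expansions from $h_\alpha^*N$ to a model of $\T'$ expanding $h_\alpha^*M$. If $N\to N'$ is a morphism and $N'$ reaches $\alpha$, then so does $N$. Let $N_0$ be the expansion in which all new sorts and relations are empty. It reaches every ordinal, because $h_\alpha^*M\in\Cl$.

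\smallskip
\emph{Step 2: if $N$ reaches $\alpha$ and $\beta<\alpha$, there is a good morphism $N\to N'$ such that $N'$ reaches $\beta$.} Write $h=h_\alpha$ and $k=k_\alpha$, and let $w:h^*N\to K$ be a morphism to a model of $\T'$. Its two restrictions are morphisms $w^o:k^*N\to K^o$ and $w^c:f^*N\to K^c$ to models of $\T'$. For each sort $s$, the object $K_s$ of $\Y_\alpha$ includes an arrow $a_s:K^c_s\to f^*k_*K^o_s$, which is $f^*\eta$ when $s$ is old.

Define an expansion $N'$ of $M$ as follows. For a new sort $s$ put $N'_s=k_*K^o_s$. For every sort there is then an arrow $\gamma_s:N'_s\to k_*K^o_s$, namely the identity if $s$ is new and $\eta$ if $s$ is old. Interpret a new relation symbol $R$ as the pullback of $k_*(R^{K^o})$ along the appropriate product of the $\gamma_s$. There are three morphisms of expansions
\[
u:N\to N',\qquad \varepsilon:k^*N'\to K^o,\qquad a:K^c\to f^*N',
\]
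given on the new sorts by the transposes of the $w^o_s$, by the counit, and by the $a_s$, respectively. The first two preserve $R$, by transposition across $k^*\dashv k_*$. The third preserves $R$ because $R^K$ is a subobject in $\Y_\alpha$, so that the $a_s$ carry $R^{K^c}$ into $f^*k_*(R^{K^o})$.

Since each $w_s$ is an arrow of $\Y_\alpha$, we have $a\circ w^c=f^*u$. Thus $f^*u$ factors through the model $K^c$. As homomorphisms preserve geometric formulas, $f^*u$ maps $f^*\den\phi_N$ into $f^*\den\psi_{N'}$ for each axiom $\phi\vdash_{\vec x}\psi$. Since $f$ is surjective, $u$ is good. Restricting $\varepsilon$ to the summand $\Y_\beta$ shows that $N'$ reaches $\beta$.

In particular, an expansion which reaches $\alpha$ reaches all smaller ordinals.

\smallskip
\emph{Step 3: bounding the size.} Write $\E=\Sh(\C,J)$ with $\C$ small. By a section of a sheaf $X$ we mean an element of $\coprod_cX(c)$. Let $\nu$ be an infinite cardinal bounding the number of arrows of $\C$, the sizes of $\Sigma'$ and $\T'$, and the number of sections of each sort of $M$. Put $\mu=2^\nu$, so that $\mu^\nu=\mu$. A subsheaf generated by at most $\mu$ sections has at most $\mu$ sections, since each of them is determined by a matching family in the generated subpresheaf. Call an expansion of $M$ \emph{small} if each sort has at most $\mu$ sections. Up to isomorphism there is only a set of small expansions, and $N_0$ is small.

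We claim that a good morphism $u:N\to N'$ with $N$ small factors as $N\to N''\to N'$, with $N''$ small and $N\to N''$ good. Consider an axiom \eqref{normal}, an object $c$ of $\C$ and an element $x\in\den\phi_N(c)$; there are at most $\mu$ such triples. Since $u$ is good, there is a covering sieve on $c$ such that, for each arrow $c'\to c$ in it, $\psi_k(u(x)|_{c'},y)$ holds for some $k$ and some tuple $y$ of sections of $N'$ over $c'$. Choose such witnesses $y$. Let $N''$ be the expansion of $M$ whose new sorts are the subsheaves generated by the image of $u$ and all the chosen witnesses, with the relations induced from $N'$. It is small. The inclusion $N''\to N'$ reflects Horn formulas, so the same witnesses show that $N\to N''$ is good.

\smallskip
\emph{Step 4: conclusion.} For each isomorphism class of small expansions which fails to reach some ordinal, take the least such ordinal. Let $\beta$ be an upper bound for this set of ordinals. Then every small expansion which reaches $\beta$ reaches all ordinals.

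Suppose that $N_n$ is small and reaches all ordinals. Applying Step 2 with $\alpha=\beta+1$, and then Step 3, gives a good morphism $N_n\to N_{n+1}$ such that $N_{n+1}$ is small and reaches $\beta$. Hence $N_{n+1}$ reaches all ordinals. Starting from $N_0$, we obtain the required sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Inverse image functors preserve the interpretation of geometric formulas, and jointly surjective families reflect inclusions of subobjects. Together with the existence of universal models, this shows that (a) implies the other conditions.

Assume one of (b), (c), (d), and take $V$ and $(f_i)$ as in Lemma \ref{universal}. It suffices to prove that $V\in\Cl$. For then every model of the geometric theory of $\Cl$, being an inverse image of $V$, lies in $\Cl$.

Under (b), apply Lemma \ref{closed} to the family $(f_i)$. The restriction of $h^*V$ to $\K_{i,n}$ is an inverse image of $f_i^*V$, so it lies in $\Cl$. There are at most $2^\kappa$ subtoposes $\K_{i,n}$, whence $h^*V\in\Cl$. Therefore $V\cong j^*h^*V\in\Cl$.

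Under (c) or (d), the class $\Cl$ is closed under coproducts, so the $f_i$ induce a single surjection $f$ with $f^*V\in\Cl$. In case (c) we repeat the previous argument with $f$, for which Lemma \ref{closed} gives a countable cover. In case (d) we apply Lemma \ref{reducts} and Proposition \ref{descent}.
\end{proof}

We now show that the theorem is sharp. The first example shows that the bound $2^\kappa$ in (b) is optimal for every $\kappa$, even if arbitrary jointly surjective families are allowed. It also shows that coproducts cannot be omitted from (c).

\begin{example}
Let $\kappa$ and $\lambda$ be infinite cardinals with $\lambda<2^\kappa$. Let $\Sigma$ consist of propositional symbols $p_{\xi,e}$, for $\xi<\kappa$ and $e\in\{0,1\}$. For each function $a:\kappa\to\{0,1\}$, let $\sigma_a$ be the sequent $\top\vdash\bigvee_\xi p_{\xi,1-a(\xi)}$. Let $\Cl$ be the class of structures in which at most $\lambda$ of the $\sigma_a$ fail. It satisfies (i), and it satisfies (ii) for all families of size at most $\lambda$.

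Let $M_a$ be the structure in $\Set$ in which $p_{\xi,e}$ holds exactly when $a(\xi)=e$. The only one of our sequents failing in $M_a$ is $\sigma_a$. So each $M_a$ belongs to $\Cl$, while their coproduct does not. Hence $\Cl$ is not the class of models of a geometric theory.
\end{example}

The second example shows that `countable' cannot be replaced by `finite' in (c), and that the single generating structure in (d) cannot be replaced by closure under inverse images and coproducts.

\begin{example}\label{wf}
Let $\Sigma$ have one sort and a binary relation $\prec$. For a subobject $P$ of a structure $M$, put $\partial P=\den{\forall y\,(y\prec x\to y\in P)}$. Call $P$ \emph{inductive} if $\partial P\le P$. Let $\Cl$ be the class of \emph{well-founded} structures, those with no proper inductive subobject.

The increasing sequence $M_\alpha=\bigvee_{\beta<\alpha}\partial M_\beta$ stabilizes at the least inductive subobject. Since $f^*\partial P\le\partial f^*P$, we have $f^*(M_\alpha)\le(f^*M)_\alpha$ for all $\alpha$. So $\Cl$ is closed under inverse images. Inductive subobjects remain inductive on open subtoposes, so $\Cl$ is closed under coproducts.

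Suppose that $M$ is well-founded on $\E/U$ and on $\E\setminus U$, and let $P$ be inductive. The first assumption gives $M\times U\le P$, so $P$ is closed. By $(*)$ its restriction to $\E\setminus U$ is inductive, and therefore $P=M$. Thus $\Cl$ is closed under gluing. By induction on the number of members, it descends along all finite covers by closed subtoposes.

However, the models of a geometric theory in $\Set$ are closed under directed unions, and the negative integers are a directed union of finite linear orders. So $\Cl$ does not satisfy (a).
\end{example}

\begin{remark}
By Barr's theorem, the surjection $f$ in the proof of (d)$\Rightarrow$(a) may be chosen with domain the topos of sheaves on a complete Boolean algebra. Gluing is then needed only when the closed part is of this form.
\end{remark}

\section{Applications}

Let $\T$ be an infinitary first-order theory over $\Sigma$, that is, a set of sequents between formulas of $L_{\infty\omega}$ in finite contexts. Let $\tau$ be the conjunction of the sentences $\forall\vec x\,(\phi\to\psi)$, for $\phi\vdash_{\vec x}\psi$ in $\T$. We regard $\top$ and $\bot$ as the empty conjunction and disjunction, and $\neg\phi$ as $\phi\to\bot$. Provability is intuitionistic. By soundness and completeness (\cite[Proposition D1.3.2]{El} and \cite[Corollary 3.4]{BJ}), one sentence provably implies another if and only if every model of the first, in any topos, is a model of the second.

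Let $q$ be a new propositional symbol. The \emph{Friedman translation} $\phi\mapsto\phi^q$ commutes with $\bigwedge$, $\to$ and $\forall$, and is otherwise given by
\[
A^q=q\vee A\ \ (A\text{ atomic}),\qquad
\Big(\bigvee_k\phi_k\Big)^q=q\vee\bigvee_k\phi_k^q,\qquad
(\exists y\,\phi)^q=q\vee\exists y\,\phi^q.
\]
Let $M$ be a structure in $\E$, and interpret $q$ as a subterminal object $U$. By $(*)$, the restriction of $M$ to $\E\setminus U$ satisfies $\tau$ if and only if $M$ satisfies $\tau^q$. Its restriction to $\E/U$ satisfies $\tau$ if and only if $M$ satisfies $q\to\tau$.

Let $L$ be the set of subformulas of $\tau$, each taken in its context. Let $\Sigma^+$ be obtained from $\Sigma$ by adding a relation symbol $R_\psi$ for each $\psi\in L$. Each model $M$ of $\T$ has an expansion $M^+$ in which $R_\psi$ is interpreted as $\den\psi_M$. Let $\T^+$ be the geometric theory of the class of these expansions.

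\begin{lemma}\label{morley}
Suppose that the models of $\T$ are preserved by restriction to closed subtoposes. Then they are preserved by all inverse images, and they are exactly the $\Sigma$-reducts of the models of $\T^+$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{factor}. Every model of $\T$ is the reduct of a model of $\T^+$. For the converse it is now enough to show that the reduct of the universal model $V$ of $\T^+$ satisfies $\tau$.

By Lemma \ref{universal} there is a jointly surjective family $(f_i)$ with $f_i^*V\cong M_i^+$, for some models $M_i$ of $\T$. We show by induction on $\psi\in L$ that $R_\psi^V=\den\psi_V$. For atomic formulas, disjunctions and existential quantifiers, this holds because the $f_i^*$ preserve these operations and jointly reflect equality of subobjects. For a universal quantifier, with corresponding projection $\pi$, any subobject $P$ satisfies
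\begin{align*}
P\le R^V_{\forall y\psi}
&\iff f_i^*P\le\den{\forall y\,\psi}_{M_i}\text{ for all }i\\
&\iff f_i^*\pi^*P\le\den\psi_{M_i}\text{ for all }i
\iff\pi^*P\le R_\psi^V .
\end{align*}
In the same way, $P\le R^V_{\psi\to\chi}$ if and only if $P\wedge R^V_\psi\le R^V_\chi$, and $P\le R^V_{\bigwedge_k\psi_k}$ if and only if $P\le R^V_{\psi_k}$ for all $k$. This completes the induction. Since $\top\vdash R_\tau$ belongs to $\T^+$, the structure $V$ satisfies $\tau$.
\end{proof}

\begin{theorem}\label{firstorder}
For an infinitary first-order theory $\T$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] $\T$ is deductively equivalent to a geometric theory over $\Sigma$.
\item[\rm(b)] For every topos $\E$ and subterminal object $U$, a structure in $\E$ is a model of $\T$ if and only if its restrictions to $\E/U$ and $\E\setminus U$ are.
\item[\rm(c)] The sentence $\tau\leftrightarrow\big((q\to\tau)\wedge\tau^q\big)$ is provable.
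\end{itemize}
If $\T$ is finitary, these conditions hold if and only if $\T$ is equivalent to a coherent theory.
\end{theorem}

\begin{proof}
Clearly (a) implies (b), and (b) is equivalent to (c) by the remarks on the Friedman translation. Assume (b). By Lemmas \ref{morley} and \ref{reducts}, the models of $\T$ are the inverse images of a single structure. They are closed under gluing, so Theorem \ref{main} and completeness give (a). For the last assertion, it is shown in \cite[\S4]{C} that a geometric theory having the same models in toposes as a finitary first-order theory is equivalent to a coherent one.
\end{proof}

Neither direction of the equivalence in (b) can be dropped. Let $p$ be a propositional symbol, interpreted as the open point of the Sierpi\'nski topos. The sentence $p\vee\neg p$ is preserved by all inverse images; it holds at both points, but fails in the topos. The sentence $\neg\neg p$ is reflected by all jointly surjective families; it holds in the topos, but fails at the closed point. Moreover, the implication (b)$\Rightarrow$(a) does not extend to second-order logic, since the class in Example \ref{wf} is defined by one second-order sentence.

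It remains to see what Moerdijk's first hypothesis yields on its own. The \emph{semipositive} formulas form the smallest class which contains the atomic formulas, is closed under $\bigwedge$, $\bigvee$, $\forall$ and $\exists$, and contains $A\to\theta$ whenever it contains $\theta$ and $A$ is atomic.

\begin{theorem}\label{semipositive}
For an infinitary first-order theory $\T$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] The models of $\T$ are preserved by all inverse images.
\item[\rm(b)] The models of $\T$ are preserved by restriction to closed subtoposes.
\item[\rm(c)] The sentence $\tau\to\tau^q$ is provable.
\item[\rm(d)] $\tau$ is provably equivalent to a semipositive sentence over $\Sigma$.
\end{itemize}
\end{theorem}

\begin{proof}
We already know that (a), (b) and (c) are equivalent. For semipositive $\theta$, induction gives $f^*\den\theta_M\le\den\theta_{f^*M}$, so (d) implies (a).

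Assume (a). We shall build a model of $\T$ in which a formula holds exactly when it has a semipositive interpolant.

\smallskip
\emph{Step 1: interpolants.} Add to $\Sigma^+$ a second relation symbol $Q_\psi$ for each $\psi\in L$. Let $\C$ be the small category whose objects are the Horn formulas-in-context $p$ over this signature. An arrow $t:p'\to p$ is a tuple of terms in the context of $p'$ such that $p'\vdash p[t]$ is provable without axioms, taken modulo equality provable from $p'$. Let $W$ be the structure in presheaves on $\C$ whose elements at stage $p$ are the terms in the context of $p$, modulo equality provable from $p$. A tuple $t$ satisfies an atomic formula $A$ at stage $p$ when $p\vdash A[t]$ is provable.

To each $p$ we attach two formulas over $\Sigma$. The formula $p^l$ is obtained by replacing each $R_\psi(t)$ by $\psi[t]$ and each $Q_\psi(t)$ by $\top$. The formula $p^r$ is obtained by replacing each $Q_\psi(t)$ by $\psi[t]$ and each $R_\psi(t)$ by $\top$. Both operations preserve provable entailment. For a first-order formula $\chi$ over $\Sigma$ in the context $\vec x$ of $p$, write $p\Vdash\chi$ if there is a semipositive $\theta(\vec x)$ over $\Sigma$, called a \emph{witness}, such that
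\[
p^l\vdash_{\vec x}\theta\ \text{ is valid in all models of }\T,\qquad
p^r\wedge\theta\vdash_{\vec x}\chi\ \text{ is provable}.
\]
If $p\Vdash\chi$ and $t:p'\to p$, then $p'\Vdash\chi[t]$. Taking conjunctions of witnesses shows that, if $p\Vdash\chi_k$ for all $k$ and $\bigwedge_k\chi_k$ provably implies $\chi$, then $p\Vdash\chi$. Also $p\wedge Q_\psi(t)\Vdash\psi[t]$, with witness $\top$. For $\psi\in L$, let $|\psi|$ be the subpresheaf consisting at stage $p$ of the tuples $t$ with $p\Vdash\psi[t]$.

\smallskip
\emph{Step 2: the topology.} Say that a sieve $S$ on $p$ \emph{covers} if the following holds for every $t:p'\to p$ and every $\chi$ in the context of $p'$: if $p''\Vdash\chi[s]$ for all $s:p''\to p'$ in $t^*S$, then $p'\Vdash\chi$. Maximality and stability are immediate, and transitivity follows by applying the definition twice. So this is a Grothendieck topology $J$, and every $|\psi|$ is $J$-closed.

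We claim that the following families of projections onto $p$ cover. In each case the hypothesis is inherited along arrows $p'\to p$, and the family attached to $p'$ maps into the family attached to $p$. It therefore suffices to take a formula $\chi$ in the context of $p$, with a witness $\theta_k$ at the $k$-th member of the family, and to exhibit a witness at $p$.
\begin{enumerate}
\item[(1)] Let $\phi\vdash\bigvee_k\exists\vec y_k\,\psi_k$ be a substitution instance of a sequent of $\T^+$ of the form \eqref{normal}, and suppose that $p\vdash\phi$. Then the $p\wedge\psi_k$, in the contexts $\vec x,\vec y_k$, cover $p$. A witness is
\[
\textstyle\bigvee_k\exists\vec y_k\,(\psi_k^r\wedge\theta_k).
\]
Here $\psi_k^r$ is equivalent to the conjunction of the $\Sigma$-atoms of $\psi_k$, so it is semipositive and follows from $\psi_k^l$. We also use that $\phi^l\vdash\bigvee_k\exists\vec y_k\,\psi_k^l$ is valid in the models of $\T$, by the definition of $\T^+$.

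\item[(2)] Let $A$ be atomic over $\Sigma$, and suppose that $p\Vdash A$ with witness $\theta'$. Then $p\wedge A$ covers $p$. If $\theta_1$ is the witness for $\chi$ at $p\wedge A$, a witness at $p$ is $\theta'\wedge(A\to\theta_1)$.

\item[(3)] Suppose that $p\Vdash\bigvee_k\exists\vec y_k\,\psi_k[t,\vec y_k]$ with witness $\theta'$, where $\psi_k\in L$ and the $\vec y_k$ may be empty. Then the $p\wedge Q_{\psi_k}(t,\vec y_k)$ cover $p$. A witness is $\theta'\wedge\bigwedge_k\forall\vec y_k\,\theta_k$, since adding a $Q$-atom does not change $p^l$.
\end{enumerate}

\emph{Step 3: the model.} Let $V$ be the restriction of $W$ to $\Sh(\C,J)$. We show by induction on $\psi\in L$ that $\den\psi_V$ corresponds under $(*)$ to the closed subpresheaf $|\psi|$.

If $\psi$ is atomic, then $\den\psi_W$ is contained in $|\psi|$, and is dense in it by (2). For a disjunction or an existential formula, the union or image of the subpresheaves attached to the immediate subformulas is contained in $|\psi|$, and is dense in it by (3). For conjunctions, $|\bigwedge_k\psi_k|=\bigcap_k|\psi_k|$ by Step 1.

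For implications, Step 1 gives $|\psi\to\chi|\le(|\psi|\Rightarrow|\chi|)$. Conversely, let $t$ belong to $|\psi|\Rightarrow|\chi|$ at stage $p$. Then $p\wedge Q_\psi(t)\Vdash\chi[t]$, and the same witness shows that $p\Vdash(\psi\to\chi)[t]$.

For universal quantifiers, Step 1 gives $|\forall y\,\psi|\le\forall_\pi|\psi|$. Conversely, let $t$ belong to $\forall_\pi|\psi|$ at stage $p$. Regarding $p$ in its context extended by $y$, we get $p\Vdash\psi[t,y]$, with a witness $\theta$. Then $\forall y\,\theta$ witnesses $p\Vdash(\forall y\,\psi)[t]$ in the original context. This completes the induction.

By (1), the $\Sigma^+$-reduct of $V$ is a model of $\T^+$. By Lemma \ref{morley}, $V$ satisfies $\tau$. Thus $|\tau|$ is the whole terminal presheaf, and in particular $\top\Vdash\tau$ in the empty context. A witness is a semipositive sentence which holds in all models of $\tau$ and provably implies $\tau$. By completeness it is provably equivalent to $\tau$.
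\end{proof}

\end{document}
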